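\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{idea}[theorem]{Idea}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Trajectories of individual roots]{Trajectories of individual roots under repeated differentiation and fractional differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P^N$ be a polynomial of degree $N$ whose roots approximate a measure $\mu_0$ with Cauchy transform $m_0$. Hall, Ho, Jalowy, and Kabluchko proposed that, under repeated differentiation, each root $z_0$ travels along the line $z_0-t/m_0(z_0)$. They proved a bulk version of this statement for random polynomials with independent coefficients. We prove the proposal itself, for every root, as long as the limiting flow near that root stays smooth. No randomness or symmetry is assumed, only that the log potential converges at a logarithmic rate.

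If the potential is accurate to within $K/N$, then each root stays within $C\sqrt{K/N}\,(\log K)^7$ of its line. This bound is optimal up to logarithms. For radial $\mu_0$, the roots are followed until they reach the origin, and we obtain the same result for the operators $z^a(d/dz)^b$ with $a$ real and $b>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine the path taken by each root of a polynomial of large degree $N$ when the polynomial is differentiated a number of times proportional to $N$. We do the same for repeated applications of the operator $z^a(d/dz)^b$. These paths were predicted by Hall, Ho, Jalowy, and Kabluchko \cite{HHJK}, who confirmed the prediction at the level of the limiting root distribution.

Here is a special case of our results. Let $\mu_0$ be a compactly supported, rotationally invariant probability measure with bounded density. Let $P^N$ be \emph{any} polynomials whose empirical root measures are within $(\log N)^{-23}$ of $\mu_0$ in the Wasserstein distance. Start at any root, at a radius enclosing a fixed positive mass of $\mu_0$, and pass repeatedly to the nearest root of the next derivative. Then, up to a uniform error $o(1)$, the resulting path runs radially inward at the predicted constant speed until it comes close to the origin.

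\subsection{Prior results on the motion of roots}

For a compactly supported probability measure $\mu_0$ on $\mathbb C$, we write
\[
S_0(z)=\int\log|z-w|\,d\mu_0(w),\qquad m_0=2\frac{\partial S_0}{\partial z}.
\]
Thus $m_0$ is the Cauchy transform of $\mu_0$. The closed disk with center $z$ and radius $r$ is denoted $D(z,r)$. The following proposal is Idea 1.4 of \cite{HHJK} in the radial case, and appears after Remark 1.5 there in general.

\begin{idea}[Hall--Ho--Jalowy--Kabluchko]\label{main.idea}
Suppose the roots of $P^N$ are asymptotically distributed according to $\mu_0$. After $Nt$ differentiations, a root that started at $w$ should be found near
\begin{equation}\label{T.eq}
T_t(w)=w-\frac{t}{m_0(w)}.
\end{equation}
If $\mu_0$ is radial, this should hold until the time $t=\mu_0(D(0,|w|))$, when the root arrives at the origin and disappears.
\end{idea}

A single differentiation is well understood. A typical root is paired with a critical point displaced from it by about $-1/(Nm_0)$; see Hanin \cite{Han}, Kabluchko and Seidel \cite{KS}, and O'Rourke and Williams \cite{OW}. For $Nt$ differentiations of polynomials with complex roots, the known results describe the limiting distribution. Independent coefficients were treated in \cite{FY,HK,COR,HHJK}, and roots arranged regularly on concentric circles in \cite{GNV,NV,HP}. The radial law conjectured for independent roots in \cite{OS,HK} was recently established by O'Rourke \cite{OR} and Jalowy \cite{Jal}. The paper \cite{Jal} also covers some nonradial measures.

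A limiting distribution does not say which root goes where, since roots could exchange places without affecting it. Accordingly, the motion of individual roots is presented as an expectation in \cite{HP} and illustrated by simulations in \cite{Jal}. The closest rigorous results we know of concern other settings. Kiselev and Tan \cite{KT} follow the gaps between real roots of trigonometric polynomials. In \cite{GAF}, the invariance of the Gaussian analytic function is used to show that a given zero moves approximately along a line under the heat flow.

The obstacle to iterating the pairing results is that the pairing fails when roots come close together. Such encounters must be expected in the course of $Nt$ steps, and the roots involved can then move much faster than predicted. We show that these encounters can never add up to a significant displacement.

\subsection{New results on repeated differentiation}

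We must first say what it means to follow a root. We use a permissive rule, so that the theorems apply to many ways of doing so. Roots are always counted with multiplicity.

\begin{definition}\label{traj.def}
Let $P_0,P_1,\dots$ be polynomials. A root $y$ of $P_{s+1}$ is a \textbf{successor} of a root $x$ of $P_s$ if, for some integer $1\le j\le N/(\log N)^5$, the disk $D(x,j(\log N)^2/N)$ contains $y$ and at least $j$ roots of $P_s$. A \textbf{trajectory} is a sequence of roots $x_s$ of $P_s$, each a successor of the previous one.
\end{definition}

Thus any root may move by $(\log N)^2/N$ in one step, and a root in a group of $j$ roots may move $j$ times as far. The definition makes no reference to $\mu_0$ or to a direction of motion.

Throughout the paper, $K=K_N$ is a sequence satisfying
\begin{equation}\label{K.eq}
\log N\le K\le \frac{N}{(\log N)^{15}},\qquad\text{and}\qquad
\rho=\sqrt{K/N},\quad \varepsilon_N=\rho\,(\log K)^7 .
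\end{equation}
Note that $\varepsilon_N\to0$.

\begin{definition}\label{close.def}
A polynomial $P^N$ of degree at most $N$ is \textbf{$K$-close} to $\mu_0$ on a set $W$ if $\log|P^N|\le NS_0+K$ on $W$ and every disk $D(w,\rho)$ with $w\in W$ contains a point at which $\log|P^N|\ge NS_0-K$.
\end{definition}

The lines (\ref{T.eq}) are the characteristic curves of the equation $\partial_tS=\log|2\partial_zS|$ found in \cite{HHJK}. The method of characteristics gives its solution as
\begin{equation}\label{St.eq}
S_t(T_t(w))=S_0(w)+t\log|m_0(w)|-t .
\end{equation}
The next assumption says that the characteristics under consideration do not cross, and that no larger branch of the solution takes over from (\ref{St.eq}).

\begin{assumption}\label{smooth.ass}
We are given $t_1>0$ and an open disk $W$ on which $m_0$ is Lipschitz and bounded away from zero, such that the following hold.
\begin{enumerate}
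\item There is $c>0$ with $|T_t(w)-T_t(w')|\ge c|w-w'|$ for $w,w'\in W$ and $0\le t\le t_1$.
\item Uniformly in $0\le s\le Nt_1$, we have
\[
\frac1N\log\left|N^{-s}(d/dz)^sP^N\right|\le S_{s/N}+o(1)\quad\text{on }T_{s/N}(W).
\]
\end{enumerate}
\end{assumption}

Our main result says that where the characteristics describe the flow macroscopically, they describe the motion of every root.

\begin{theorem}[Trajectory theorem for repeated differentiation]\label{diff.thm}
Suppose that Assumption \ref{smooth.ass} holds and that $P^N$ is $K$-close to $\mu_0$ on $W$. Let $P_s=(d/dz)^sP^N$ and let $W'\subset W$ be compact. There is a constant $C$ such that, for all large $N$, the following hold in the range $0\le s\le Nt_1$.
\begin{enumerate}
\item Every trajectory with $x_0\in W'$ satisfies
\begin{equation}\label{main.eq}
|x_s-T_{s/N}(x_0)|\le C\varepsilon_N .
\end{equation}
\item Starting from any root $x_0\in W'$ and passing at each step to a nearest root of the next polynomial produces a trajectory.
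\item There is a family of trajectories, no two of which share a root, that contains every root of $P_s$ in $T_{s/N}(W')$, for every $s$. Each member is defined for all $0\le s\le Nt_1$, starts in $W$, and satisfies (\ref{main.eq}).
\end{enumerate}
\end{theorem}

Assumption \ref{smooth.ass} can be checked from the initial data. Let $E_t(w)$ be the closed disk centered at $T_t(w)$ whose boundary passes through $w$. These disks increase with $t$.

\begin{proposition}[Inscribed disk criterion]\label{disk.prop}
Suppose that $m_0$ is Lipschitz and bounded away from zero on an open disk $W$, and that $\frac1N\log|P^N|\le S_0+o(1)$ uniformly on compact subsets of $\mathbb C$. If
\begin{equation}\label{disk.eq}
S_0\le S_0(w)\text{ on }E_{t_2}(w)\qquad\text{for all }w\in W,
\end{equation}
then Assumption \ref{smooth.ass} holds for every $t_1<t_2$.
\end{proposition}

Condition (\ref{disk.eq}) holds for small $t_2$ near any point where $m_0$ is Lipschitz and nonzero; see (\ref{Et.eq}). When $\mu_0$ is radial, it holds up to the time at which $T_t(w)$ reaches the origin. Example \ref{ellipse.ex} treats a nonradial measure for long times.

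\subsection{New results on the fractional flow}\label{fracintro.sec}

Fix $a\in\mathbb R$ and $b>0$, and let $\chi(y)=\Gamma(y+1)/\Gamma(y+1-b)$. For $P^N=\sum_jc_jz^j$, define
\begin{equation}\label{Q.eq}
Q_s(z)=\sum_{j:\ j+s(a-b)\ge0}c_jz^j\prod_{i=0}^{s-1}\chi(j+i(a-b)).
\end{equation}
Up to a constant factor, this is the polynomial $Q^N_{s/N}$ of \cite[Definition 2.3]{HHJK}. It is obtained by applying $z^a(d/dz)^b$ to $P^N$ a total of $s$ times, discarding negative powers, and multiplying by $z^{s(b-a)}$. When $(a,b)=(0,1)$, we have $Q_s=z^s(d/dz)^sP^N$.

For radial $\mu_0$, let $\alpha_0(r)=\mu_0(D(0,r))$. The curves proposed in \cite[Idea 4.2]{HHJK} are
\begin{equation}\label{Tab.eq}
T_t(w)=\begin{cases}
w\left(1+\dfrac{t(a-b)}{\alpha_0(|w|)}\right)^{b/(b-a)}& a\ne b,\\[8pt]
w\,e^{-bt/\alpha_0(|w|)}& a=b.
\end{cases}
\end{equation}

\begin{theorem}[Trajectory theorem for the fractional flow]\label{frac.thm}
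Let $\mu_0$ be rotationally invariant and let $W=\{r_1<|z|<r_2\}$, where $0<r_1<r_2<\infty$ and $\alpha_0$ is Lipschitz on $[r_1,r_2]$. Suppose that $\alpha_0(r_1)+t(a-b)>0$ for $0\le t\le t_1$, and that $P^N$ is $K$-close to $\mu_0$ on $W$. Then the three conclusions of Theorem \ref{diff.thm} hold for the polynomials $Q_s$ and the curves (\ref{Tab.eq}).
\end{theorem}

\begin{remark}\label{death.rem}
Suppose $a<b$, that $\alpha_0$ is locally Lipschitz on $(0,\infty)$, and that closeness holds on all compact annuli in $\{z\neq0:\alpha_0(|z|)>0\}$. The theorem then follows a root $x_0$ up to any time short of $\alpha_0(|x_0|)/(b-a)$, that is, into an arbitrarily small disk about the origin. No root comes back out. Indeed, for $t>0$ the map $T_t$ sends $\{w\ne0:\alpha_0(|w|)>t(b-a)\}$ onto $\mathbb C\setminus\{0\}$. By Point 3, every root in a fixed compact subset of $\mathbb C\setminus\{0\}$ therefore descends from a root whose predicted lifetime has not expired.
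\end{remark}

In Section \ref{examples.sec}, we verify closeness under a Wasserstein rate of convergence and for polynomials with independent coefficients. For the Weyl polynomials with coefficients having some finite positive moment, the error in (\ref{main.eq}) is
\[
O\big(N^{-1/2}\log N\,(\log\log N)^7\big)
\]
simultaneously for all roots in $W'$, with probability tending to one. Example \ref{sharp.ex} shows that the factor $\sqrt{K/N}$ cannot be improved, apart from logarithms.

We do not know whether the upper bound on $K$ in (\ref{K.eq}) can be relaxed to $K=o(N)$. For this reason, our hypotheses on random coefficients are slightly stronger than those of \cite{HHJK}. We make no claim about the case $b<0$ or about the motion of a root after it enters a shock.

\subsection{The method}

In a frame moving along a characteristic, one step of the flow changes the polynomial only by a term of second order. We exploit this by replacing the log modulus with its Lipschitz envelope, which is subharmonic and changes slowly in time (Section \ref{frame.sec}).

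Suppose a root crossed a disk quickly. The Laplacian of the envelope would be almost frozen during the crossing. By bisecting the path repeatedly, we then find a point on it near which the Laplacian has little mass at every scale. Jensen's formula shows that no root can be near such a point, which is a contradiction (Sections \ref{slow.sec} and \ref{traj.sec}). Sections \ref{diff.sec} and \ref{frac.sec} put the two flows into this framework.

\section{The flow in a moving frame}\label{frame.sec}

In this section, we isolate the properties common to the two flows. From now on, $N$ is assumed to be large, and $C,c$ denote positive constants independent of $N$, of the time $s$, and of the label $w$ below. We write $\cN(f,z,\varrho)$ for the number of zeros of $f$ in $D(z,\varrho)$.

\begin{assumption}\label{frame.ass}
We are given an open disk $W$, constants $B,B'\ge1$, and for each $N$ entire functions $F_0,\dots,F_{s_1}$ with $s_1\le BN$. To each \textbf{label} $w\in W$ are attached points $\zeta_s(w)$, a number $p$, and nonzero numbers $A_s$. The functions
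\[
f_s(v)=A_se^{-pv}F_s(\zeta_s(w)+v)
\]
and the points $\zeta_s(w)$ have the following properties.
\begin{enumerate}
\item[(A1)] We have $\zeta_0(w)=w$, $|\zeta_{s+1}(w)-\zeta_s(w)|\le B/N$, and
\[
B^{-1}|w-w'|\le|\zeta_s(w)-\zeta_s(w')|\le B|w-w'|.
\]
\item[(A2)] We have $\log|f_s(v)|\le B(K+N|v|^2)$ for $|v|\le1/B$, and $\log|f_0|\ge-BK$ at some point of $D(0,B\rho)$.
\item[(A3)] For $\rho\le r\le(\log N)^{-1/4}$, set $\lambda=1000BNr$ and
\begin{equation}\label{M.eq}
M_s(z)=\max\Big\{e^{-\lambda r/2},\ \max_{|v|\le4r}|f_s(v)|e^{-\lambda|v-z|}\Big\}.
\end{equation}
Then $|f_{s+1}(u)-f_s(u)|\le B'r^2M_s(u)$ for $|u|\le2r$.
\end{enumerate}
\end{assumption}

The assumption is in force through Section \ref{traj.sec}. The function $U_s=\log M_s$ is a truncated version of the classical Lipschitz envelope, or sup-convolution, of $\log|f_s|$. It depends on the parameter $r$, which we will choose in several ways.

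\begin{lemma}\label{env.lem}
The function $U_s$ is $\lambda$-Lipschitz, and it is subharmonic for $|z|<r$. For $|z|\le r$, the inner maximum in (\ref{M.eq}) may be restricted to $|v-z|\le r$, and
\begin{equation}\label{env.eq}
\log|f_s(z)|\le U_s(z)\le BK+2BN|z|^2,\qquad |U_{s+1}(z)-U_s(z)|\le2B'r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound is clear. By (A2), $\log|f_s|\le17BNr^2\le\lambda r/50$ on $D(0,4r)$. The terms with $|v-z|>r$ are therefore smaller than $e^{-\lambda r/2}$, and for $|z|\le r$,
\[
U_s(z)=\max\Big\{-\lambda r/2,\ \max_{|h|\le r}\big(\log|f_s(z+h)|-\lambda|h|\big)\Big\}.
\]
This is a continuous supremum of subharmonic functions, so it is subharmonic. The upper bound follows from $BN|z+h|^2\le2BN|z|^2+\lambda|h|$. Finally, if $|v-z|\le r$, then (A3) gives
\[
|f_{s+1}(v)-f_s(v)|e^{-\lambda|v-z|}\le B'r^2M_s(v)e^{-\lambda|v-z|}\le B'r^2M_s(z).
\]
Hence $|M_{s+1}(z)-M_s(z)|\le B'r^2M_s(z)$, which gives the last bound.
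\end{proof}

\begin{lemma}\label{lower.lem}
There is a constant $C_1\ge1$ such that, with $R=C_1\rho$, we have
\[
\max_{D(0,R)}\log|f_s|\ge-BNR^2\qquad\text{for all }s\text{ and }w.
\]
\end{lemma}

\begin{proof}
By (A2), the bound holds at time $0$ with radius $B\rho$. Suppose it holds at time $s_0$ with a radius $R_0$ satisfying $\rho\le R_0\le C\rho$. Take $r=10R_0$. Then $U_{s_0}(0)\ge-BNR_0^2-\lambda R_0$. By (\ref{env.eq}), it follows that $U_s(0)\ge-\lambda r/5$ for $s_0\le s\le s_0+N/B'$.

This value exceeds $-\lambda r/2$, so $\log|f_s|\ge-\lambda r/5=-200BNr^2$ somewhere in $D(0,r)$. The bound therefore holds at these times with radius $150R_0$. A bounded number of repetitions covers all $s\le s_1$.
\end{proof}

We fix this value of $R$ from now on. We will also use the following standard consequence of the Poisson--Jensen formula and Harnack's inequality, applied to $k-u$ on $D(0,4L)$; see \cite{Ran} for background.

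\begin{lemma}\label{riesz.lem}
Let $u$ be subharmonic near $D(0,4L)$. Suppose $u\le k$ on $D(0,4L)$ and $u\ge-k$ at some point of $D(0,L)$. Let $\nu$ be the restriction of $\Delta u/(2\pi)$ to $D(0,3L)$. Then $\nu(\mathbb C)\le Ck$. Moreover, $u-\int\log|\cdot-\xi|\,d\nu(\xi)$ is harmonic for $|z|<3L$, with gradient at most $Ck/L$ on $D(0,2L)$. The constant $C$ is absolute.
\end{lemma}

By (A2) and Lemma \ref{lower.lem}, this applies to $\log|f_s|$ with $k=CNL^2$ whenever $R\le L\le1/(4B)$. In particular,
\begin{equation}\label{count.eq}
\cN(f_s,0,3L)\le CNL^2\qquad\text{for }R\le L\le1/(4B).
\end{equation}

\section{Fast paths must visit regions with few roots}\label{slow.sec}

This section contains the main step of the proof. We begin with a statement about slowly varying subharmonic functions.

\begin{lemma}[Bisection lemma]\label{bisect.lem}
Let $U_s$ be continuous subharmonic functions near $D(0,3R)$ with $|U_{s+1}-U_s|\le\kappa$. Let $\nu_s$ be the restriction of $\Delta U_s/(2\pi)$ to $D(0,3R)$, and assume $\nu_s(\mathbb C)\le k$. Let $\gamma:[0,1]\to D(0,R)$ be a continuous path of diameter at least $R$. Let $s(\cdot)$ be a monotone integer-valued function on $[0,1]$ with $|s(1)-s(0)|\le\tau$.

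Then for each integer $n\ge4$ there is $x\in[0,1]$ such that
\[
\nu_{s(x)}\big(D(\gamma(x),\varrho)\big)\le Cn\,(k+n^3\kappa\tau)\,\frac{\varrho}{R}\qquad\text{for all }\varrho\ge2^{-n}R,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
For a closed interval $I\subset[0,1]$, let $\ell(I)$ be the diameter of $\gamma(I)$ and let $\tau(I)$ be the oscillation of $s(\cdot)$ on $I$. Let $G(I)$ be the open $\ell(I)/n$-neighborhood of $\gamma(I)$, and put
\[
\mathfrak m(I)=\max_{x\in I}\nu_{s(x)}(G(I)).
\]

Suppose $\ell=\ell(I)>0$. Choose $x_1<x_2$ in $I$ with $|\gamma(x_1)-\gamma(x_2)|=\ell$. By continuity, there are subintervals $I_1=[x_1,x_1']$ and $I_2=[x_2',x_2]$ of $[x_1,x_2]$ with
\[
\ell(I_1)=\ell(I_2)=\ell':=(1/2-1/n)\ell .
\]
Since $\gamma(I_i)\subset D(\gamma(x_i),\ell')$, the sets $\gamma(I_1)$ and $\gamma(I_2)$ are at distance at least $2\ell/n$. Their open $\ell/n$-neighborhoods are thus disjoint subsets of $G(I)$. The intervals $I_1$ and $I_2$ are also disjoint, so $\tau(I_1)+\tau(I_2)\le\tau(I)$.

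Choose smooth functions $0\le\phi_i\le1$, supported in these two neighborhoods, with $\phi_i=1$ on $G(I_i)$ and $|\Delta\phi_i|\le Cn^2/\ell^2$. Their supports have area at most $C\ell^2$, so $\|\Delta\phi_i\|_{L^1}\le Cn^2$. For $x,x'\in I$, integration by parts gives
\[
\Big|\int\phi_i\,d\nu_{s(x)}-\int\phi_i\,d\nu_{s(x')}\Big|\le Cn^2\kappa\,\tau(I).
\]
We use this to evaluate both masses $\mathfrak m(I_i)$ at one common time. The result is
\[
\mathfrak m(I_1)+\mathfrak m(I_2)\le\mathfrak m(I)+C_0n^2\kappa\,\tau(I)
\]
with $C_0$ absolute. Hence, for $0\le j<n$, the quantities
\[
\Phi_j(I)=\mathfrak m(I)+C_0(n-j)n^2\kappa\,\tau(I)
\]
satisfy $\Phi_{j+1}(I_1)+\Phi_{j+1}(I_2)\le\Phi_j(I)$.

Starting from $[0,1]$, choose at each stage the subinterval with the smaller value of $\Phi_{j+1}$. We obtain intervals $I^0\supset\dots\supset I^n$ with
\[
\mathfrak m(I^j)\le2^{-j}(k+C_0n^3\kappa\tau),\qquad
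\ell(I^j)\ge2^{-j}(1-2/n)^nR\ge2^{-j}R/16 .
\]
Take any $x\in I^n$. The set $G(I^j)$ contains $D(\gamma(x),2^{-j}R/(32n))$ for each $j\le n$. This proves the claim for $\varrho\le R/(32n)$. For larger $\varrho$, it follows from $\nu_s(\mathbb C)\le k$.
\end{proof}

\begin{proposition}\label{slow.prop}
There are constants $c_1,C>0$ with the following property. Fix a label $w$. Let $\gamma:[0,1]\to D(0,R)$ be a continuous path of diameter at least $R$. Let $s:[0,1]\to\{0,\dots,s_1\}$ be monotone, with $|s(1)-s(0)|\le c_1N/(\log K)^7$. Then there is $x\in[0,1]$ such that
\[
\cN(f_{s(x)},\gamma(x),\varrho)\le CN\varrho\,\big(\rho(\log K)^2+\varrho\big)\qquad\text{for all }0<\varrho\le1/(4B).
\]
\end{proposition}

\begin{proof}
Let $n=\lceil2\log_2K\rceil$ and $r_0=2^{-n}R$. We use the envelope $U_s$ with $r=C_2n^2R$, where $C_2\ge100$ will be chosen below. This value of $r$ is allowed by (\ref{K.eq}).

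By Lemmas \ref{env.lem} and \ref{lower.lem}, Lemma \ref{riesz.lem} applies to $U_s$ with $L=R$ and $k=CNR^2$, where $C$ does not depend on $C_2$. We have $\kappa=2B'C_2^2n^4R^2$. Once $C_2$ is fixed, we may therefore choose $c_1$ so that $n^3\kappa\tau\le NR^2$. Lemma \ref{bisect.lem} then gives a point $z=\gamma(x)$ and a time $s=s(x)$ with $\nu_s(D(z,\varrho))\le CnNR\varrho$ for $\varrho\ge r_0$. Summing over dyadic scales, we get
\begin{equation}\label{farfield.eq}
\int\frac{d\nu_s(\xi)}{\max(|z-\xi|,r_0)}\le Cn^2NR ,
\end{equation}
still with $C$ independent of $C_2$.

Let $\bar U(u)$ be the mean of $U_s$ over the circle of radius $r_0$ about $u$. The corresponding mean of $\log|\cdot-\xi|$ is $\log\max(|u-\xi|,r_0)$, and
\[
\log\frac{\max(|u-\xi|,r_0)}{\max(|z-\xi|,r_0)}\le\frac{|u-z|}{\max(|z-\xi|,r_0)}.
\]
Thus Lemma \ref{riesz.lem} and (\ref{farfield.eq}) give $\bar U(u)-\bar U(z)\le C_3n^2NR|u-z|$ for $|u-z|\le3r_0$. We now fix $C_2$ so large that $\lambda\ge2C_3n^2NR$. Subharmonicity gives $U_s(u)\le\bar U(u)$, and the Lipschitz bound gives $\bar U(z)\le U_s(z)+\lambda r_0$. Hence
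\begin{equation}\label{flat.eq}
U_s(u)-U_s(z)\le\lambda r_0+\frac\lambda2|u-z|\qquad\text{for }|u-z|\le3r_0 .
\end{equation}

By Lemma \ref{lower.lem}, $U_s(z)\ge-BNR^2-2\lambda R>-\lambda r/2$. The maximum defining $M_s(z)$ is therefore attained at a point $v_*$, so that $U_s(z)=\log|f_s(v_*)|-\lambda|v_*-z|$. Every $u$ on the segment from $z$ to $v_*$ satisfies
\[
U_s(u)\ge\log|f_s(v_*)|-\lambda|v_*-u|=U_s(z)+\lambda|u-z|.
\]
Comparison with (\ref{flat.eq}) forces $|v_*-z|\le2r_0$.

The maximality of $v_*$ and the triangle inequality give
\[
|f_s(v)|\le|f_s(v_*)|\,e^{\lambda|v-v_*|}\qquad\text{for }|v|\le4r .
\]
Jensen's formula on $D(v_*,e\varrho)$ now yields $\cN(f_s,v_*,\varrho)\le e\lambda\varrho$ for $\varrho\le r$. For $\varrho\le R$, we conclude that $\cN(f_s,z,\varrho)\le e\lambda\varrho+2e\lambda r_0$. Here $\lambda r_0\le Cn^2K2^{-n}\to0$. Since $\cN$ is an integer, it follows that
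\[
\cN(f_s,z,\varrho)\le2e\lambda\varrho\le CN\varrho\,\rho(\log K)^2 .
\]
For $\varrho\ge R$, the claim follows from (\ref{count.eq}).
\end{proof}

\section{The trajectory theorem}\label{traj.sec}

We now apply Proposition \ref{slow.prop} to trajectories of zeros of the functions $F_s$. To allow for a change of coordinates later, we permit the radius in Definition \ref{traj.def} to be multiplied by $B$ in the next result. A trajectory may be defined on any interval of times.

\begin{proposition}\label{follow.prop}
Let $W'\subset W$ be compact. Suppose a trajectory satisfies $x_{s_0}=\zeta_{s_0}(w)$ for some time $s_0$ and some $w\in W'$. Then $|x_s-\zeta_s(w)|\le C\varepsilon_N$ at every time $s$ for which it is defined.
\end{proposition}

\begin{proof}
Let $\tau=\lfloor c_1N/(\log K)^7\rfloor$. We first show, for an arbitrary label $w\in W$, that $x_{s_0}=\zeta_{s_0}(w)$ implies
\begin{equation}\label{block.eq}
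|x_s-\zeta_s(w)|<R\qquad\text{for }|s-s_0|\le\tau .
\end{equation}
The points $y_s=x_s-\zeta_s(w)$ are zeros of $f_s$, and $y_{s_0}=0$. Suppose (\ref{block.eq}) fails. Follow the polygon through the points $y_s$ from $0$, forward or backward in time, until it first reaches the circle of radius $R$. Assign the time $s$ to the edge $[y_s,y_{s+1}]$. Proposition \ref{slow.prop} applies to this path and gives a point $z$ on some edge $[y_s,y_{s+1}]$.

Let $j$ be the integer associated with the step from $x_s$ to $x_{s+1}$, and let $\varrho=Bj(\log N)^2/N\le B(\log N)^{-3}$. By (A1), the edge has length at most $\varrho+B/N\le2\varrho$. Hence $D(z,3\varrho)$ contains $D(y_s,\varrho)$, and with it at least $j$ zeros of $f_s$. By Proposition \ref{slow.prop} and (\ref{K.eq}),
\[
\frac{N\varrho}{B(\log N)^2}=j\le CN\varrho\big(\rho(\log K)^2+\varrho\big)\le\frac{CN\varrho}{(\log N)^3}.
\]
This is false for large $N$, which proves (\ref{block.eq}).

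By (A1) and invariance of domain, if $D(w,d)\subset W$, then
\begin{equation}\label{open.eq}
\zeta_s(D(w,d))\supset D(\zeta_s(w),d/B).
\end{equation}
So, after $\tau$ steps, we can write $x_s=\zeta_s(w_1)$ for a new label with $|w_1-w|\le BR$, and apply (\ref{block.eq}) again. At most $C(\log K)^7$ repetitions are needed. All the labels are then within $C\varepsilon_N$ of $w$, and in particular they stay in $W$. The upper bound in (A1) finishes the proof.
\end{proof}

It remains to construct trajectories. As in the pairing results \cite{Han,KS,OW}, we use Rouch\'e's theorem. We apply it to groups of roots, formed in the manner of Cartan's lemma.

Put $\theta=N/(\log N)^{3/2}$ and $L=(\log N)^{-3}$. For a zero $\xi$ of $F_s$, let $\varrho(\xi)$ be the largest $\varrho\le L$ with $\cN(F_s,\xi,\varrho)\ge\theta\varrho$. Thus $\varrho(\xi)\ge1/\theta$. A \textbf{cluster} at time $s$ is a connected component of the union of the disks $D(\xi,\varrho(\xi))$. Clusters depend only on the zeros of $F_s$.

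\begin{lemma}\label{cluster.lem}
Let $w\in W$ and $s<s_1$. Every zero of $F_{s+1}$ in $D(\zeta_s(w),R)$ lies in a cluster at time $s$. If a cluster meets this disk and contains $j$ zeros of $F_s$, then $j\le CK$, the cluster has diameter at most $6j/\theta$, and it contains exactly $j$ zeros of $F_{s+1}$.
\end{lemma}

\begin{proof}
Translate so that $\zeta_s(w)=0$. If a disk $D(\xi,\varrho(\xi))$ meets $D(0,2R)$, then (\ref{count.eq}) gives $\theta\varrho(\xi)\le CN(R+\varrho(\xi))^2$. Since $NL=o(\theta)$, it follows that $\varrho(\xi)\le CNR^2/\theta=o(R)$.

A connected union of such disks lies in $D(0,3R)$, so it contains $j\le CK$ zeros. By the Vitali covering lemma, it is covered by the triples of a disjoint subfamily, whose radii add up to at most $j/\theta$. Its diameter is therefore at most $6j/\theta=o(R)$. In particular, a cluster meeting $D(0,R)$ cannot reach the circle of radius $2R$, and it obeys these bounds.

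Now let $z\in D(0,2R)$ be a point that is not interior to any cluster. Suppose $\varrho\le L/2$ and $D(z,\varrho)$ contains a zero $\xi$. Then $\varrho(\xi)\le\varrho$, so $\cN(f_s,\xi,2\varrho)<2\theta\varrho$. Hence
\[
\cN(f_s,z,\varrho)\le2\theta\varrho\qquad\text{for all }\varrho\le L/2 .
\]
In particular, there are no zeros within $1/(3\theta)$ of $z$. Together with (\ref{count.eq}), this shows that $\sum|z-\xi|^{-1}\le C\theta\log N$, where the sum is over the zeros in $D(0,3L)$. Lemma \ref{riesz.lem} gives
\begin{equation}\label{contact.eq}
\log|f_s(v)|\le\log|f_s(z)|+CN(\log N)^{-1/2}|v-z|\qquad\text{for }|v|\le2L .
\end{equation}

Take $r=(\log N)^{-1/4}$ in (A3), so that the slope in (\ref{contact.eq}) is $o(\lambda)$. By (\ref{contact.eq}) and Lemma \ref{lower.lem}, $\log|f_s(z)|\ge-\lambda R$. For $2L\le|v|\le4r$, (A2) gives
\[
\log|f_s(v)|-\lambda|v-z|\le2BN|v|^2-\lambda|v|/2\le-\lambda L/2\le-\lambda R .
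\]
We conclude that $M_s(z)=|f_s(z)|$.

Let $h=\zeta_s(w)-\zeta_{s+1}(w)$, so that $\lambda|h|\le Cr$. By (A3) at $z+h$ and Cauchy's estimate on $D(z,2/\lambda)$,
\[
|f_{s+1}(z+h)-f_s(z)|\le\big(B'r^2e^{\lambda|h|}+C\lambda|h|\big)|f_s(z)|<|f_s(z)| .
\]
The function $v\mapsto f_{s+1}(v+h)$ has the same zeros as $F_{s+1}$. Thus $z$ is not a zero of $F_{s+1}$. The inequality holds in particular on the boundary of each cluster meeting $D(0,R)$, and Rouch\'e's theorem gives the last claim.
\end{proof}

\begin{theorem}\label{abstract.thm}
Under Assumption \ref{frame.ass}, the three conclusions of Theorem \ref{diff.thm} hold for $0\le s\le s_1$, with $F_s$ and $\zeta_s$ in place of $P_s$ and $T_{s/N}$.
\end{theorem}

\begin{proof}
Point 1 is Proposition \ref{follow.prop}. Consider a cluster as in Lemma \ref{cluster.lem}. We have $j\le N/(\log N)^5$, and its diameter is $o(j(\log N)^2/N)$. So each zero $y$ of $F_{s+1}$ in the cluster is a successor of each zero $x$ of $F_s$ in it. The same is then true of any zero of $F_{s+1}$ that is at least as close to $x$ as $y$ is.

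By Proposition \ref{follow.prop} and (\ref{open.eq}), a trajectory meeting $\zeta_{s_0}(W')$ at time $s_0$ stays in $\zeta_s(W)$, where Lemma \ref{cluster.lem} applies. Point 2 follows by induction on $s$.

For Point 3, fix in each of these clusters a bijection between the zeros of $F_s$ and those of $F_{s+1}$. Start from any zero of $F_{s_0}$ in $\zeta_{s_0}(W')$ and follow the bijections forward and backward. The backward steps are possible because $|\zeta_{s+1}-\zeta_s|\le R$. We obtain trajectories on $[0,s_1]$, any two of which are equal or disjoint. Each stays within $C\varepsilon_N$ of $\zeta_s(w)$ for some $w\in W'$. By (A1), we may replace $w$ with $x_0$ in this estimate.
\end{proof}

\section{The case of repeated differentiation}\label{diff.sec}

In this section, we prove Theorem \ref{diff.thm} and Proposition \ref{disk.prop}. A direct calculation shows that
\begin{equation}\label{Et.eq}
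w+v\in E_t(w)\quad\Longleftrightarrow\quad\re(m_0(w)v)\le-\frac{|m_0(w)|^2|v|^2}{2t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{diff.thm}]
The maps $T_t$ are uniformly bi-Lipschitz on $W$. Differentiating (\ref{St.eq}) gives, almost everywhere,
\[
d(S_t\circ T_t)=\re\Big(m_0\,dw+t\,\frac{dm_0}{m_0}\Big)=\re(m_0\,dT_t).
\]
So $2\partial_zS_t=m_0\circ T_t^{-1}$, which is Lipschitz. For $w$ in a compact subset of $W$ and $|v|\le c$, we therefore have
\begin{equation}\label{taylor.eq}
\big|S_t(T_t(w)+v)-S_t(T_t(w))-\re(m_0(w)v)\big|\le C|v|^2 .
\end{equation}

\textbf{The upper bound.} Put $\Psi_s=\log|N^{-s}P_s|-NS_{s/N}$. Assumption \ref{smooth.ass} says that $\Psi_s\le o(N)$ on $T_{s/N}(W)$. We claim that in fact $\Psi_s\le CK$ on $T_{s/N}(W_1)$, for any smaller concentric disk $W_1$.

Fix a concentric disk $W_2$ strictly between $W_1$ and $W$. By (\ref{Et.eq}) and (\ref{taylor.eq}), there is $\delta>0$ with the following property. For $w\in W_2$, $t\le t_1$, and $0<\delta'\le\delta$, the circle centered at $T_{t+\delta'}(w)$ through $T_t(w)$ lies in $T_t(W)$, and on this circle
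\[
S_t(z)\le S_t(T_t(w))-|z-T_t(w)|^2 .
\]
Suppose that $\Psi_{s_0}\le CK$ on $T_t(V)$, where $t=s_0/N$ and $V\subset W_2$ is a concentric disk. Let $w$ lie in a smaller concentric disk $V'$, and take $\delta'=j/N\le\delta$. On the circle, we then have
\[
\log|N^{-s_0}P_{s_0}|\le NS_t(T_t(w))+CK .
\]
On the part inside $T_t(V)$, this is the hypothesis. On the rest, $|z-T_t(w)|$ is bounded below, and the quadratic term absorbs the error $o(N)$.

The circle has radius $j/(N|m_0(w)|)$. Cauchy's estimate for the $j$-th derivative and (\ref{St.eq}) now give
\[
\Psi_{s_0+j}(T_{t+j/N}(w))\le CK+\log(j!\,e^j/j^j)\le CK+\log N .
\]
Closeness gives $\Psi_0\le K$ on $W$. The claim follows after a bounded number of such steps, each of which shrinks the disk by as little as we wish.

\textbf{The moving frame.} Take a concentric disk of labels that contains $W'$ and is smaller than $W_1$, enlarging $W_1$ if necessary. Set $F_s=P_s$, $\zeta_s=T_{s/N}$, $p=Nm_0(w)$, and
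\[
f_s(v)=e^{-NS_0(w)}(e/p)^se^{-pv}P_s(\zeta_s(w)+v).
\]
Property (A1) is immediate. With $t=s/N$, we have
\[
\log|f_s(v)|=\Psi_s(\zeta_s+v)+N\big[S_t(\zeta_s+v)-S_t(\zeta_s)-\re(m_0(w)v)\big].
\]
So (A2) follows from (\ref{taylor.eq}), the bound just proved, and the lower bound in Definition \ref{close.def}.

With $h=1/p$, the relation $P_{s+1}=P_s'$ becomes
\[
f_{s+1}(u)=f_s(u-h)+hf_s'(u-h).
\]
By Taylor's formula, $|f_{s+1}(u)-f_s(u)|\le|h|^2\max_{D(u,|h|)}|f_s''|$. For $|u|\le2r$, we have $|f_s|\le e^2M_s(u)$ on $D(u,2/\lambda)$. Since $|h|\le1/\lambda$, Cauchy's estimate bounds the difference by $C|h|^2\lambda^2M_s(u)\le B'r^2M_s(u)$. This is (A3), and Theorem \ref{abstract.thm} applies.
\end{proof}

The Cauchy estimate in the next proof is also the source of the radial formula for the limiting potential used in \cite{OR}.

\begin{proof}[Proof of Proposition \ref{disk.prop}]
Let $t=s/N\le t_1$ with $s\ge1$. Cauchy's estimate on $E_t(w)\subset E_{t_2}(w)$ gives
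\[
|N^{-s}P_s(T_t(w))|\le s!\,\big(|m_0(w)|/s\big)^se^{NS_0(w)+o(N)}.
\]
By Stirling's formula, this is Point 2 of Assumption \ref{smooth.ass}.

For Point 1, consider a point $w$ at which $m_0$ is differentiable and the Hessian of $S_0$ is symmetric with nonnegative trace. Almost every point of $W$ is of this kind. Rotate so that $m=m_0(w)>0$, and write $S=S_0$. The boundary of $E_{t_2}(w)$ is the curve $w+iy-my^2/(2t_2)+O(y^4)$. Expanding (\ref{disk.eq}) along it gives $S_{yy}\le m^2/t_2$. Subharmonicity then gives $S_{xx}\ge-m^2/t_2$. Since $m_0=S_x-iS_y$, the real derivative of $T_t$ at $w$ is
\[
I+\frac{t}{m^2}\begin{pmatrix}S_{xx}&S_{xy}\\-S_{xy}&-S_{yy}\end{pmatrix}.
\]
Its symmetric part is at least $(1-t/t_2)I$, and this property is invariant under rotation. Integrating along segments in $W$, we obtain $|T_t(w)-T_t(w')|\ge(1-t_1/t_2)|w-w'|$.
\end{proof}

\section{The case of the fractional flow}\label{frac.sec}

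Here we use the logarithmic coordinate, in which each step of the flow acts as a multiplier on the frequencies $j$.

\begin{proof}[Proof of Theorem \ref{frac.thm}]
Let $F_s(\zeta)=Q_s(e^\zeta)$. Let the label $\omega$ range over a disk whose closure is mapped into $W$ by the exponential. Put
\[
w=e^\omega,\qquad p=N\alpha_0(|w|),\qquad y_s=p+s(a-b).
\]
By hypothesis, $cN\le y_s\le CN$ for $s\le Nt_1$. Define
\[
\beta_s=(\log\chi)'(y_s),\qquad \zeta_s(\omega)=\omega-\sum_{i<s}\beta_i,\qquad
\sigma_s(x)=\frac{\chi(y_s+x)}{\chi(y_s)}e^{-\beta_sx}.
\]

\textbf{The characteristics.} Let $\psi$ be the digamma function. Since $b>0$,
\[
(\log\chi)''(y)=\psi'(y+1)-\psi'(y+1-b)<0\qquad\text{for }y>b-1,
\]
and this quantity is $O(y^{-2})$ for large $y$. Also, $\beta_s=b/y_s+O(N^{-2})$. It follows that $\zeta_s(\omega)-\omega$ is a real, nondecreasing, uniformly Lipschitz function of $\re\omega$. This gives (A1). Comparing the sum with $b\int_0^t(\alpha_0(|w|)+t'(a-b))^{-1}dt'$, we get
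\begin{equation}\label{char.eq}
e^{\zeta_s(\omega)}=T_{s/N}(w)+O(1/N).
\end{equation}

\textbf{The coefficients.} For suitable $A_s$, formula (\ref{Q.eq}) gives
\[
f_s(v)=\sum_{j=0}^Nd_{s,j}e^{(j-p)v},\qquad d_{0,j}=e^{-NS_0(w)}c_jw^j .
\]
Here $d_{s+1,j}=\sigma_s(j-p)d_{s,j}$, except that $d_{s+1,j}=0$ when $j+(s+1)(a-b)<0$.

The function $x\mapsto S_0(we^x)$ is convex, with derivative $\alpha_0(|w|e^x)$. For small real $x$, Cauchy's estimate on the circle of radius $|w|e^x$ therefore gives
\[
\log|d_{0,j}|\le K+CNx^2-(j-p)x .
\]
Choose $x=2(j-p)/(B_0N)$, with $B_0$ a large constant. This proves the case $s=0$ of
\begin{equation}\label{coef.eq}
|d_{s,j}|\le\exp\Big(K-\frac{(j-p)^2}{B_0N}\Big).
\end{equation}

The general case follows because $|\sigma_s(x)|\le1$ whenever $y=y_s+x\ge0$. For $y>b-1$, this is the concavity of $\log\chi$. For $0\le y\le b-1$, it holds because $\chi(y)$ is bounded while $\chi(y_s)e^{-\beta_sy_s}\to\infty$.

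Summing (\ref{coef.eq}) gives $|f_s(v)|\le(N+1)e^{K+B_0N|v|^2/4}$. By closeness and convexity, $\log|f_0|\ge-K$ at a point of $D(0,C\rho)$. Thus (A2) holds for a sufficiently large $B\ge B_0$.

\textbf{The one-step estimate.} Let $r$ and $\lambda$ be as in (A3). Note that $\lambda r\ge1000K$ and $\lambda=o(N)$. Let $f^\flat$ be the sum of the terms of $f_s$ with $|j-p|\le\lambda/4$. None of these terms is discarded in the next step.

If $x=|j-p|>\lambda/4$, then $4rx\le x^2/(2B_0N)$ and $x^2/(2B_0N)\ge31\lambda r$. By (\ref{coef.eq}), the terms with $|j-p|>\lambda/4$ in either $f_s$ or $f_{s+1}$ therefore total at most $e^{-2\lambda r}$ on $D(0,4r)$. This is less than $r^2e^{-\lambda r/2}$, and so is negligible in (A3).

Fix $|u|\le2r$. We claim that
\[
|f^\flat(v)|\le2M_s(u)e^{\lambda|v-u|}\qquad\text{for all }v\in\mathbb C .
\]
For $|v|\le4r$, this follows from the preceding paragraph. For $|v|>4r$, we use $|f^\flat(v)|\le(N+1)e^{K+\lambda|v|/4}$, which gives $|f^\flat(v)|e^{-\lambda|v-u|}\le e^{-\lambda r/2}$. Cauchy's estimate on $D(u,i/\lambda)$ now yields $|(f^\flat)^{(i)}(u)|\le2(e\lambda)^iM_s(u)$ for $i\geq1$.

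By Stirling's formula, $\sigma_s$ is holomorphic and uniformly bounded for $|x|\le y_s/2$. Since $\sigma_s(0)=1$ and $\sigma_s'(0)=0$, we have $\sigma_s(x)=1+\sum_{i\ge2}e_ix^i$ with $|e_i|\le(C/N)^i$. The terms with $|j-p|\le\lambda/4$ contribute $\sum_{i\ge2}e_i(f^\flat)^{(i)}(u)$ to $f_{s+1}(u)-f_s(u)$. This sum is at most $C(\lambda/N)^2M_s(u)$ in modulus, which proves (A3).

\textbf{Conclusion.} Finitely many disks of labels cover a neighborhood of $W'$. On the bounded region in question, the exponential is uniformly bi-Lipschitz on small disks. A trajectory of roots of the $Q_s$ thus lifts to a trajectory in the relaxed sense of Proposition \ref{follow.prop}, if $B$ is large. In the other direction, clusters have diameter $o(j(\log N)^2/N)$, so their images still provide successors in the $z$-plane. Clusters do not depend on the disk of labels, and we choose the bijections in them $2\pi i$-periodically. The proof of Theorem \ref{abstract.thm}, together with (\ref{char.eq}), now gives all three conclusions.
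\end{proof}

\section{Examples and sharpness}\label{examples.sec}

\subsection{Polynomials with a rate of convergence}

\begin{proposition}\label{wass.prop}
Let $\mu_0$ be compactly supported with bounded density, and let $P^N$ be monic of degree $N$. Suppose the $1$-Wasserstein distance from its empirical root measure to $\mu_0$ is at most $\delta_N$, where $1/N\le\delta_N\le(\log N)^{-23}$. Then $P^N$ is $K$-close to $\mu_0$ on $\mathbb C$ with $K=CN\delta_N^{2/3}$. In particular, (\ref{K.eq}) holds and $\varepsilon_N\le C\delta_N^{1/3}(\log N)^7$.
\end{proposition}

\begin{proof}
Let $\varrho=\delta_N^{1/3}$. The mean of $\log|\cdot-\xi|$ over the circle of radius $\varrho$ about $z$ is $\log\max(|z-\xi|,\varrho)$, which is $1/\varrho$-Lipschitz in $\xi$. The means of $\log|P^N|$ and $NS_0$ over this circle thus differ by at most $N\delta_N/\varrho=N\delta_N^{2/3}$. This gives the required lower bound at some point of the circle. For the upper bound, $\log|P^N(z)|$ is at most its mean, while the mean of $S_0$ exceeds $S_0(z)$ by at most $C\varrho^2$.
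\end{proof}

With probability tending to one, the proposition applies to independent roots with law $\mu_0$, since the expected distance is $O(N^{-1/2}\log N)$ \cite{FG}. It also applies to characteristic polynomials of normalized complex Ginibre matrices, for which the distance to the circular law is at most of order $N^{-1/4}$, up to logarithms \cite{MM}.

\begin{example}[The elliptic law]\label{ellipse.ex}
Let $\mu_0$ be uniform on the ellipse with horizontal and vertical semi-axes $1+\eta$ and $1-\eta$, where $0\le\eta<1$. It is classical that
\[
S_0(x+iy)\le\frac{x^2}{2(1+\eta)}+\frac{y^2}{2(1-\eta)}+\mathrm{const},
\]
with equality on the support. By (\ref{Et.eq}), condition (\ref{disk.eq}) holds at an interior point $w$ for $t_2\le(1-\eta)|m_0(w)|^2$. For nonreal $w$, the right-hand side is the time at which $T_t(w)$ meets the real axis. Thus, for polynomials as in Proposition \ref{wass.prop}, each root starting in a compact subset of the open ellipse off the real axis follows its line up to any time before that line reaches the axis.
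\end{example}

\subsection{Polynomials with independent coefficients}

Let $P^N=\sum_{j=0}^N\xi_ja_{j;N}z^j$, where the $\xi_j$ are independent, identically distributed, and nonconstant. Let the exponential profile $g$ be continuous and strictly concave on $[0,1]$, with $g'(1)>-\infty$. After multiplying $P^N$ by a constant, we may assume that $g(1)=0$. The radial measure $\mu_0$ associated with $g$ by Kabluchko and Zaporozhets \cite{KZ} has potential
\[
S_0(z)=\max_{0\le\alpha\le1}\big(g(\alpha)+\alpha\log|z|\big),
\]
and the unique maximizer is $\alpha_0(|z|)$; see \cite[Theorem 3.4 and Proposition 7.3]{HHJK}.

\begin{proposition}\label{KZ.prop}
Let $\log N\le K_0\le N/(\log N)^{17}$. Suppose that
\[
\max_{j\le N}\big|\log|a_{j;N}|-Ng(j/N)\big|\le K_0,\qquad
\mathbb P\Big(\max_{j\le N}|\xi_j|\le e^{K_0}\Big)\to1 .
\]
Let $W$ be an annulus with compact closure in $\{z\ne0:\alpha_0(|z|)>0\}$. Then, with probability tending to one, $P^N$ is $K$-close to $\mu_0$ on $W$ with $K=CK_0\log N$.
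\end{proposition}

\begin{proof}
On the event $\max|\xi_j|\le e^{K_0}$, the triangle inequality gives $\log|P^N|\le NS_0+CK_0$. For the lower bound, we use the lacunary subsequence argument familiar from Tao and Vu \cite{TV}.

Fix $z\in W$ and let $\alpha=\alpha_0(|z|)$. As $j$ decreases from $N\alpha$ to $N\alpha/2$, the quantity $Ng(j/N)+j\log|z|$ decreases from $NS_0(z)$ by at least $cN$, in steps of bounded size. Let $l=\lceil C_4\log N\rceil$. We can therefore choose indices $j_1,\dots,j_l$ for which the numbers $u_i=|a_{j_i;N}z^{j_i}|$ satisfy
\[
|\log u_i-NS_0(z)+6iK_0|\le\tfrac32K_0 .
\]
In particular, $u_{i+1}\le e^{-3K_0}u_i$.

Suppose that $\max|\xi_j|\le e^{K_0}$ and $|P^N(z)|\le e^{-K_0}u_l$. Then each $\xi_{j_i}$ lies within $3e^{-K_0}$ of a value determined by $\xi_{j_1},\dots,\xi_{j_{i-1}}$ and the coefficients not on our list. Since the $\xi_j$ are nonconstant, each of these $l$ events has conditional probability at most some fixed $q<1$. For large $C_4$, their intersection has probability at most $N^{-2}$. A union bound over an $N^{-1/2}$-net of $W$, with $O(N)$ points, completes the proof.
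\end{proof}

Theorem \ref{frac.thm} therefore applies to these polynomials wherever $\alpha_0$ is Lipschitz. For the Weyl polynomials, $a_{j;N}$ is proportional to $N^{j/2}/\sqrt{j!}$, and the error in the profile is $O(\log N)$. We may take $K_0=N^{1/q}$ if $\mathbb E(\log^+|\xi_0|)^q<\infty$ for some $q>1$. We may take $K_0=C\log N$ if $\mathbb E|\xi_0|^q<\infty$ for some $q>0$, which gives the bound stated in Section \ref{fracintro.sec}.

\subsection{Sharpness of the error bound}

\begin{example}\label{sharp.ex}
Let $\mu_0=\delta_0$ and $P^N=z^{N-J}(z-1)^J$, where $2\le J\le N/(\log N)^{16}$. Since $\log|P^N|-NS_0=J\log|1-1/z|$, this polynomial is $K$-close to $\mu_0$ on $\{1/2<|z|<2\}$ with $K=J\log N$. Apply Theorem \ref{frac.thm} with $(a,b)=(0,1)$, and let $t=s/N$ stay bounded away from $0$ and $1$. The $J$ disjoint trajectories starting at $1$ arrive at the $J$ nonzero roots $z_1,\dots,z_J$ of $Q_s$.

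By (\ref{Q.eq}), the first two elementary symmetric functions of these roots are
\[
J(1-t)\qquad\text{and}\qquad\binom J2(1-t)\frac{N-s-1}{N-1}.
\]
Since $T_t(1)=1-t$, it follows that
\[
\frac1J\sum_{i=1}^J\big(z_i-T_t(1)\big)^2=\frac{(J-1)\,t(1-t)}{N-1}.
\]
Some trajectory is therefore at distance at least $c\sqrt{K/(N\log N)}$ from its characteristic. Thus (\ref{main.eq}) is optimal up to logarithmic factors.
\end{example}

\end{document}
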